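\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newtheorem{sublemma}{}[theorem]

\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Characters of Fixed Parsimony Score]{Recovering Phylogenetic Trees from Characters of Fixed Parsimony Score}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A binary phylogenetic tree $\cT$ with $n$ leaves gives rise to the alignment $A_k(\cT)$ of all two-state characters that require exactly $k$ substitutions on $\cT$. Following computations of Goloboff and Wilkinson, Fischer conjectured that $\cT$ is the unique maximum parsimony tree for $A_k(\cT)$ whenever $k<n/4$, and proved this for $k\le 2$. In this paper, we prove the conjecture for all sufficiently large $n$, and show that the true threshold is asymptotically $n/3$. The conclusion holds for every tree if $k\le n/3-C\sqrt{n\log n}$, where $C$ is a constant, and it fails for every tree if $n/3<k<n/2$.
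\end{abstract}

\maketitle

\section{Introduction}

Maximum parsimony is one of the oldest criteria for inferring an evolutionary tree from an alignment. It selects the trees on which the data can be explained with the fewest substitutions. The criterion can be misleading~\cite{fel78}, but it is commonly expected to be reliable when substitutions are rare. The simplest result in support of this expectation comes from Buneman's theorem~\cite{bun71}. If the data consist of all two-state characters requiring exactly one substitution on a binary tree, then that tree is the unique maximum parsimony tree. Such data contain no conflict. Once each character requires $k\ge 2$ substitutions, every character is better explained by some other tree, and it is no longer clear that the generating tree is best overall.

Goloboff and Wilkinson~\cite{gol18} investigated this question computationally for trees with up to twenty leaves. On the basis of their findings, Fischer~\cite{fis19} conjectured that the generating tree is recovered whenever $k$ is less than a quarter of the number of leaves. Here we prove this conjecture for all sufficiently large trees, and determine asymptotically how large $k$ can be. To state the results, we need some definitions.

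A {\em phylogenetic $X$-tree} $\cT$ is an unrooted tree with leaf set $X$ in which every other vertex has degree three. Two such trees are regarded as equal if there is an isomorphism between them that fixes $X$ pointwise. A {\em character} is a function $f:X\to\{0,1\}$, and $f(x)$ is the {\em state} of $x$. The {\em (parsimony) score} $\ell_{\cT}(f)$ is the minimum, over all extensions of $f$ to the vertices of $\cT$, of the number of edges whose ends have different states. A {\em maximum parsimony tree} for a set $A$ of characters is a phylogenetic $X$-tree $\cT$ that minimises $\sum_{f\in A}\ell_{\cT}(f)$. The sets of interest to us are
$$A_k(\cT)=\{f:\ell_{\cT}(f)=k\}.$$
Some authors identify each character with its complement. This halves all of the sums and has no effect on what follows. Throughout, $n=|X|$ and, unless stated otherwise, $n\ge 4$.

\begin{conjecture}[\cite{fis19}]
Let $\cT$ be a phylogenetic $X$-tree and let $1\le k<n/4$. Then $\cT$ is the unique maximum parsimony tree for $A_k(\cT)$.
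\label{conj}
\end{conjecture}

Our main result is the following.

\begin{theorem}
There is an absolute constant $C$ with the following property. Let $\cT$ be a phylogenetic $X$-tree and let $k$ be a positive integer. If either
\begin{enumerate}[{\rm (i)}]
\item $k\le n/3-C\sqrt{n\log n}$, or

\item $n\ge 10k-4$,
\end{enumerate}
then $\cT$ is the unique maximum parsimony tree for $A_k(\cT)$. In particular, Conjecture~\ref{conj} holds for all sufficiently large $n$.
\label{main}
\end{theorem}

The constant $1/3$ cannot be improved for any shape of tree.

\begin{theorem}
Let $\cT$ be a phylogenetic $X$-tree and let $k$ be an integer with $n/3<k<n/2$. Then $\cT$ is not a maximum parsimony tree for $A_k(\cT)$.
\label{sharp}
\end{theorem}

The characters of score at most $k$ have also been studied~\cite{fis19, fis24}. For these, we obtain the analogue of Conjecture~\ref{conj} with no restriction on $n$.

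\begin{theorem}
Let $\cT$ be a phylogenetic $X$-tree and let $1\le k<n/4$. Then $\cT$ is the unique maximum parsimony tree for $A_0(\cT)\cup A_1(\cT)\cup\cdots\cup A_k(\cT)$.
\label{upto}
\end{theorem}

Some remarks are in order. Conjecture~\ref{conj} was proved for $k\le 2$ in~\cite{fis19}. As far as we know, there was no $k\ge 3$ for which its conclusion was known even for all large $n$. The closest earlier result is due to Fischer~\cite{fis24}. She showed that, if $n>9k-11+\sqrt{9k^2-22k+17}$, and so in particular if $n\ge 12k$, then $\cT$ is strictly better than each of the $2n-6$ trees that are one nearest neighbour interchange away from it. In the same paper, she gave trees that are beaten by such a neighbour when $k$ is close to $n/2$. Theorem~\ref{main} compares $\cT$ with all trees. A weaker question is whether the set $A_k(\cT)$ determines $\cT$ at all. Improving on~\cite{fis23}, Wilde and Fischer~\cite{wil24} showed that it does if $n\ge 2k+3$. By Theorem~\ref{sharp}, there is therefore a linear range of values of $k$ in which the data determine the tree but maximum parsimony never finds it.

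We do not prove Conjecture~\ref{conj} for every $n$. Finitely many pairs $(n,k)$ remain, all with $k\ge 3$ and $4k<n<10k-4$. Our constant $C$ is effective, but it is far too large for these pairs to be checked by computer.

The remaining sections are arranged as follows. Section~\ref{prelim} recalls Fitch's algorithm and two counting formulas, and closes with an outline of the proof. Section~\ref{structure} describes how the score responds when the state of a single leaf is changed, and shows that two distinct trees disagree on the scores of many characters. In Section~\ref{compare}, these properties are turned into inequalities that compare two trees. The three theorems are proved in Section~\ref{threshold}.

\section{Preliminaries}
\label{prelim}

All logarithms are natural, and $t^+$ denotes $\max\{t,0\}$. For a character $f$ and a leaf $x$, we write $f^x$ for the character obtained from $f$ by {\em flipping} $x$, that is, by changing its state. A {\em cherry} is a pair of leaves with a common neighbour.

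\noindent {\bf Branches and Fitch sets.} In a {\em rooted tree}, every non-leaf vertex has two children, and we allow a single vertex. Deleting an edge of a phylogenetic tree leaves two rooted trees, which we call {\em branches}. Let $B$ be a rooted tree whose leaves are assigned states by $f$, and define its score $\ell_B(f)$ as for unrooted trees. The {\em Fitch set} of a leaf $x$ is $\{f(x)\}$. The Fitch set of any other vertex is the intersection of the Fitch sets of its children if this is non-empty. Otherwise, it is $\{0,1\}$, and the vertex is a {\em union vertex}. The Fitch set of $B$ is that of its root.

It is well known~\cite{fit71, har73} that $\ell_B(f)$ is the number of union vertices of $B$, and that the score on an unrooted tree can be computed by placing a root on any edge. Since intersecting with $\{0,1\}$ has no effect, we have the next lemma, which will often be used without reference.

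\begin{lemma}
Let $B$ be a proper pendant subtree of a rooted or unrooted tree, and let $f$ be a character.
\begin{enumerate}[{\rm (i)}]
\item If $B$ has Fitch set $\{s\}$, then replacing $B$ with a leaf in state $s$ lowers the score by exactly $\ell_B(f)$.

\item If $B$ has Fitch set $\{0,1\}$, then deleting $B$ and suppressing the interior vertex to which it was attached lowers the score by exactly $\ell_B(f)$.
\end{enumerate}
In the rooted case, neither operation changes the Fitch set of the whole tree.
\label{reduce}
\end{lemma}

Flipping a leaf changes the score on any tree by at most one. By Lemma~\ref{reduce}, flipping all of the leaves of a branch of $\cT$ also changes $\ell_{\cT}$ by at most one.

\noindent {\bf Counting characters.} Part (i) of the next lemma is from~\cite{ste95} and part (ii) is from~\cite{ste93}. They are also stated in~\cite{fis24} and~\cite{fis19}, respectively.

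\begin{lemma}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item On a rooted tree with $m$ leaves, the number of characters with score $j$ and a prescribed one-element Fitch set is
$$u(m,j)=2^j\binom{m-1-j}{j}$$
if $0\le j\le (m-1)/2$, and is $u(m,j)=0$ otherwise.

\item For every phylogenetic $X$-tree $\cT$, the size of $A_j(\cT)$ is
$$a_j=2^j\,\frac{2n-3j}{n-j}\binom{n-j}{j}$$
if $0\le j\le n/2$, and is zero otherwise.
\end{enumerate}
\label{count}
\end{lemma}

For $0\le j\le n/2-1$, let
\begin{equation}
R_j=\frac{a_{j+1}}{a_j}=\frac{n-2j}{j+1}\cdot\frac{2(n-2j-1)}{n-j-1}\cdot\frac{2n-3j-3}{2n-3j}.
\label{ratio}
\end{equation}
Each of the three factors is positive and decreasing in $j$, and so $R_j$ is decreasing in $j$.

\noindent {\bf Comparing two trees.} Let $\cT$ and $\cT'$ be distinct phylogenetic $X$-trees. We abbreviate $\ell_{\cT}$ and $\ell_{\cT'}$ to $\ell$ and $\ell'$, and write $\#[P]$ for the number of characters with property $P$. By Lemma~\ref{count}(ii), $\ell$ and $\ell'$ take each value equally often. Thus, for each $j$, we may define
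\begin{equation}
F_j=\#[\ell\le j<\ell']=\#[\ell'\le j<\ell].
\label{flow}
\end{equation}
Furthermore, let
$$G_k=\sum_{f\in A_k(\cT)}(\ell'(f)-k)^+\qquad\mbox{and}\qquad L_k=\sum_{f\in A_k(\cT)}(k-\ell'(f))^+.$$
The total score of $A_k(\cT)$ on $\cT'$ exceeds that on $\cT$ by $G_k-L_k$, so our task is to show that $G_k>L_k$. Clearly $G_0=0$. The characters of score one correspond to the edges of the tree, and these characters determine the tree~\cite{bun71}. Hence $F_1>0$ and $G_1>0$.

We can now outline the proof of Theorem~\ref{main}. Below $n/3$, the sets $A_j(\cT)$ grow with $j$. We show that this growth can be realised by flipping single leaves. The advantage of such flips is that they change $\ell'$ by at most one, however different $\cT'$ is from $\cT$. For (ii), an induction on cherries provides enough flips to show that $G_j$ at least doubles at each step, while $L_k$ is at most the sum of the earlier terms. For (i), we discard a negligible set of characters, after which flips expand every set by nearly the full ratio $R_j$. Applying this to both trees, we show that, up to a small error, $G_k\ge F_k$ and $L_k\le F_k/\rho$ for some $\rho>1$. Lastly, removing the common cherries of $\cT$ and $\cT'$ exposes a local difference between them, and this makes $F_k$ much larger than the error.

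\section{Structural Properties}
\label{structure}

This section contains three propositions. The first two concern flips on a single tree, and the third concerns a pair of trees.

Let $\cT$ be a phylogenetic $X$-tree with $n\ge 3$, let $f$ be a character, and let $x\in X$. A branch not containing $x$ has {\em sign} $1$, $0$, or $-1$ relative to $x$ according to whether its Fitch set is $\{f(x)\}$, $\{0,1\}$, or $\{1-f(x)\}$. Apart from $x$ itself, two branches are attached to the neighbour of $x$. Let $\gamma_{\cT}(f,x)$ be the sum of their signs. The branch containing all leaves other than $x$ then has sign $\sgn\gamma_{\cT}(f,x)$, and so
\begin{equation}
\ell_{\cT}(f^x)-\ell_{\cT}(f)=\sgn\gamma_{\cT}(f,x)\qquad\mbox{and}\qquad \gamma_{\cT}(f^x,x)=-\gamma_{\cT}(f,x).
\label{flip}
\end{equation}
Define weights $\kappa$ and $\omega$ by the table
$$\begin{array}{c|ccccc}
\gamma & -2 & -1 & 0 & 1 & 2\\ \hline
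\kappa(\gamma) & 2 & 2 & 1 & 1/2 & 0\\
\omega(\gamma) & 1 & 1/2 & 0 & 0 & 0
\end{array}$$
and note that, for all five values of $\gamma$,
\begin{equation}
1-\sgn\gamma\le\kappa(\gamma)\qquad\mbox{and}\qquad 1-\omega(-\gamma)\le\kappa(\gamma).
\label{weights}
\end{equation}
The next proof splits into cases according to whether the two leaves of a cherry have the same state, as is done for $k=2$ in~\cite{fis19}.

\begin{proposition}
Let $\cT$ be a phylogenetic $X$-tree with $n\ge 3$, and let $f$ be a character. Then
$$\sum_{x\in X}\kappa(\gamma_{\cT}(f,x))\le 4\ell_{\cT}(f)\qquad\mbox{and}\qquad\sum_{x\in X}\omega(\gamma_{\cT}(f,x))\le \ell_{\cT}(f).$$
\label{leaves}
\end{proposition}

\begin{proof}
We use induction on $n$, and refer to $\gamma_{\cT}(f,x)$ as the value of $x$. If $n=3$, then either the score is $0$ and the values are $2,2,2$, or the score is $1$ and the values are $-2,0,0$. Both inequalities hold, so let $n\ge 4$.

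First assume that $\cT$ has a cherry $\{x,y\}$ with $f(x)=f(y)$. Replace it with a single leaf $w$ in the same state. This changes neither the score nor the value of any other leaf. Let $\sigma$ be the sign, relative to $x$, of the branch with leaf set $X-\{x,y\}$. Then $x$ and $y$ both have value $1+\sigma$, and the value of $w$ has sign $\sigma$. For $\sigma=1,0,-1$, the leaves $x$ and $y$ together contribute $0,1,2$, respectively, to the first sum. In each case, $w$ contributes at least as much. As $x$ and $y$ contribute nothing to the second sum, the result follows by induction.

Now assume that the leaves of every cherry have different states. If $n=4$, then the score is $2$ and all four values are $-1$, so both inequalities hold. Let $n\ge 5$, and let $\{x,y\}$ be a cherry. Let $q$ be the root of the branch $B$ with leaf set $X-\{x,y\}$. Delete the cherry together with its common neighbour, and suppress $q$. This lowers the score by one, so it suffices to show that the two sums drop by at most $4$ and $1$, respectively.

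If $B$ has Fitch set $\{0,1\}$, then $x$ and $y$ both have value $-1$, and they contribute $4$ and $1$ to the two sums. Otherwise, their values are $-2$ and $0$, and they contribute $3$ and $1$. The only other leaf whose value can change is a leaf $c$ adjacent to $q$, and there is at most one such leaf as $n\ge 5$. In $\cT$, the value of $c$ is in $\{-1,0,1\}$, and its new value has the same sign. Thus the contribution of $c$ to the second sum does not drop. Its contribution to the first sum drops only if its value changes from $1$ to $2$, in which case it drops by $1/2$. But then $B$ has Fitch set $\{f(c)\}$, and the total drop is $7/2$. This completes the proof.
\end{proof}

To reach $n/3$, we use flips that do not interact with one another. A {\em switch} of $\cT$ is a set $Y$ of at most eight leaves together with a {\em distinguished} leaf $y\in Y$ such that $\ell_{\cT}(f^y)=\ell_{\cT}(f)+1$ for every character $f$ that is zero on $Y$.

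\begin{lemma}
Every phylogenetic $X$-tree has at least $n/16$ pairwise disjoint switches.
\label{switches}
\end{lemma}

\begin{proof}
Fix a leaf $r$, and consider the branch with leaf set $X-\{r\}$. Call a vertex of this branch {\em heavy} if it has at least three leaves below it. Let $p\ge 1$ be the number of heavy vertices with no heavy child. Such a vertex $v$ has three or four leaves below it, and these include a cherry. They form a switch, with either leaf of the cherry distinguished. Indeed, if they all have state $0$, then flipping this leaf creates one union vertex and leaves the Fitch set of $v$ equal to $\{0\}$.

There are $p-1$ vertices with two heavy children, and so the vertices with exactly one heavy child form at most $2p-1$ paths. The other child of each vertex on these paths has at most two leaves below it. Thus the paths contain at least $(n-1-4p)/2$ vertices, and we can find at least
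$$\frac14\left(\frac{n-1-4p}{2}-3(2p-1)\right)\ge\frac n8-2p$$
disjoint runs of four consecutive vertices on them. Let $v_1,v_2,v_3,v_4$ be a run, listed from the bottom, and let $B_i$ be the leaf or cherry hanging from $v_i$. Let $Y$ consist of the leaves of $B_1,\ldots,B_4$, and distinguish a leaf $y$ of $B_3$. If $f$ is zero on $Y$, then the Fitch set of $v_1$ contains $0$, and so $v_2$, $v_3$, and $v_4$ have Fitch set $\{0\}$. Flipping $y$ creates exactly one union vertex, namely $v_3$ or the root of $B_3$, and leaves the Fitch set of $v_4$ unchanged. Hence $Y$ is a switch. Altogether, we have at least $\max\{p,n/8-p\}\ge n/16$ disjoint switches.
\end{proof}

For $S\subseteq A_b(\cT)$, let $\partial_{\cT}S$ be the set of characters in $A_{b+1}(\cT)$ that can be obtained from a member of $S$ by flipping one leaf. The last step in the next proof is the double counting familiar from the local LYM inequality.

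\begin{proposition}
There is an absolute constant $C_1$ such that the following holds for all sufficiently large $n$. Let $\cT$ be a phylogenetic $X$-tree, and suppose that $1\le R_b\le 36$. Then there is a set $Z\subseteq A_b(\cT)$ with $|Z|\le a_b/n^{10}$ such that, for all $S\subseteq A_b(\cT)$,
$$|\partial_{\cT}S|\ge\left(R_b-C_1\sqrt{(\log n)/n}\right)|S-Z|.$$
\label{expand}
\end{proposition}

\begin{proof}
Let $z=1/R_b$, and choose a random character $f$ with probability proportional to $z^{\ell_{\cT}(f)}$. Since $R_j$ is decreasing, $a_jz^j$ is maximised at $j=b$. Therefore $f\in A_b(\cT)$ with probability at least $1/n$ and, given this event, $f$ is uniform on $A_b(\cT)$.

Fix a family of switches as in Lemma~\ref{switches}. Call a switch {\em active} if all of its leaves, except possibly the distinguished one, have state $0$. Let $m$ be the number of active switches and, for $s\in\{0,1\}$, let $m_s=m_s(f)$ be the number of them whose distinguished leaf has state $s$.

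Two characters that agree outside a switch $Y$ differ in score by at most eight. Thus, given all states outside $Y$, the switch is active with probability at least $(z/2)^8\ge 72^{-8}$. It follows that $m$ stochastically dominates a binomial random variable with parameters $\lceil n/16\rceil$ and $72^{-8}$. By Hoeffding's inequality~\cite{hoe63}, except with exponentially small probability,
\begin{equation}
m\ge 72^{-8}n/32.
\label{typical1}
\end{equation}

Next condition on the states of all non-distinguished leaves, which determine the active switches, and on the states of the distinguished leaves of the inactive switches. By the definition of a switch, $\ell_{\cT}(f)-m_1(f)$ is now constant. Hence the remaining $m$ states are independent, and each equals $1$ with probability $z/(1+z)$. By Hoeffding's inequality again, except with probability at most $2n^{-18}$,
\begin{equation}
\left|m_1-\frac{mz}{1+z}\right|\le 3\sqrt{n\log n}.
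\label{typical2}
\end{equation}

Let $Z$ be the set of characters in $A_b(\cT)$ for which (\ref{typical1}) or (\ref{typical2}) fails. For large $n$, we have $|Z|/a_b\le 3n^{-17}\le n^{-10}$. Since $m_0=m-m_1$ and $1/36\le z\le 1$, there is an absolute constant $C_1$ such that
$$\frac{m_0(f)}{m_1(f)+1}\ge\frac1z-C_1\sqrt{(\log n)/n}$$
for all $f\in A_b(\cT)-Z$.

For $f\in S-Z$, there are $m_0(f)$ ways of flipping the distinguished leaf of an active switch from $0$ to $1$, and each gives a character $g\in\partial_{\cT}S$. Send weight $1/(m_1(f)+1)$ from $f$ to each such $g$. Now $g$ has the same active switches as $f$, and $m_1(g)=m_1(f)+1$. Thus $g$ receives weight $1/m_1(g)$ from each of at most $m_1(g)$ characters. The total weight sent is therefore at most $|\partial_{\cT}S|$, and the proposition follows.
\end{proof}

The last proposition of this section shows that any difference between two trees, however small, affects a constant proportion of characters. The branches $B_1$ and $B_2$ in its proof play the same role as the two parts of a minimal unshared split in~\cite[Proposition~1]{fis19}.

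\begin{proposition}
Let $\cT$ and $\cT'$ be distinct phylogenetic $X$-trees, and let $0\le b\le n/3$. Then
$$\#[\ell\neq\ell'\mbox{ and }b-7\le\ell'\le b+2]\ge a_b/5000.$$
\label{disagree}
\end{proposition}

\begin{proof}
As long as $\cT$ and $\cT'$ have a common cherry, replace it with the same new leaf in both trees. The trees remain distinct, and so they keep at least four leaves. At the end of this process, the first tree has a cherry that is not a cherry of the second. Undoing the replacements, we obtain disjoint rooted trees $B_1$ and $B_2$, each a branch of both $\cT$ and $\cT'$, whose roots have a common neighbour in $\cT$ but not in $\cT'$.

In $\cT'$, let $v_1$ and $v_2$ be the first two interior vertices of the path from the root of $B_1$ to the root of $B_2$. Let $B_3$ and $B_4$ be the branches that hang off this path at $v_1$ and $v_2$, respectively, and let $m_i$ be the number of leaves of $B_i$. Call a character {\em good} if $B_1$, $B_3$, and $B_4$ have Fitch set $\{0\}$, and $B_2$ has a one-element Fitch set.

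\begin{sublemma}
At least $3^{-7}a_b$ good characters satisfy $b-6\le\ell'\le b$.
\label{many}
\end{sublemma}

\begin{proof}
Let $\cT''$ be obtained from $\cT'$ by replacing the branch formed by $B_1$, $B_3$, $B_4$, $v_1$, and $v_2$ with a leaf $w_1$, and replacing $B_2$ with a leaf $w_2$. Then $\cT''$ has $m_5=n+2-(m_1+m_2+m_3+m_4)\ge 2$ leaves. A good character is specified by a character on $\cT''$ in which $w_1$ has state $0$, together with characters on $B_1,\ldots,B_4$ having prescribed one-element Fitch sets, that of $B_2$ being given by the state of $w_2$. Its score on $\cT'$ is the sum of the five scores. By rooting $\cT''$ on an edge, we see that it has at least $2u(m_5,j)$ characters of score $j$, and $w_1$ has state $0$ in half of all characters of this score. Hence the number of good characters with $\ell'=j$ is at least
$$N_j=\sum_{j_1+\cdots+j_5=j}\ \prod_{i=1}^5u(m_i,j_i).$$

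Now $u(m,j)$ is the number of matchings of size $j$ in a path on $m-1$ vertices, where each edge of the matching has one of two colours. Since $\sum_{i=1}^5(m_i-1)=n-3$, deleting at most six fixed edges cuts a path on $n-1$ vertices into two single vertices and five possibly empty paths on $m_1-1,\ldots,m_5-1$ vertices. Deleting the same edges from a coloured matching is at most $3^6$-to-one. Therefore
$$\sum_{j=b-6}^{b}N_j\ge 3^{-6}u(n,b)=3^{-6}\,\frac{n-2b}{2n-3b}\,a_b\ge 3^{-7}a_b,$$
where the last inequality holds as $b\le n/3$.
\end{proof}

Let $f$ be one of the characters in (\ref{many}). Obtain $f_0$ from $f$ by flipping all leaves of $B_2$, if necessary, so that $B_2$ has Fitch set $\{1\}$. Obtain $f_1$ from $f_0$ by flipping all leaves of $B_1$. In $\cT'$, passing from $f_0$ to $f_1$ makes $v_1$ a union vertex and leaves the Fitch set of $v_2$ equal to $\{0\}$. Thus $\ell'(f_1)=\ell'(f_0)+1$. In $\cT$, let $s$ be the sum of the scores on the three branches at the common neighbour of the roots of $B_1$ and $B_2$. This sum is the same for $f_0$ and $f_1$, and we have $\ell(f_0)=s+1$ and $\ell(f_1)\le s+1$.

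Hence $\ell$ and $\ell'$ differ on at least one of $f_0$ and $f_1$. Both of these characters satisfy $b-7\le\ell'\le b+2$, and any given character arises as $f_0$ or $f_1$ from at most two good characters. Since $2\cdot 3^7<5000$, the proposition follows.
\end{proof}

\section{Comparison Lemmas}
\label{compare}

Throughout this section, $\cT$ and $\cT'$ are distinct phylogenetic $X$-trees. The first two lemmas are used for Theorem~\ref{main}(ii), and the other two for Theorem~\ref{main}(i).

\begin{lemma}
For all $k\ge 1$, we have $L_k\le G_0+G_1+\cdots+G_{k-1}$.
\label{loss}
\end{lemma}

\begin{proof}
By Lemma~\ref{count}(ii), $\sum_f(k-\ell'(f))^+=\sum_f(k-\ell(f))^+$. Discarding the terms with $\ell(f)>k$ on the left and rearranging gives
$$L_k\le\sum_{\ell(f)<k}\big(k-\ell(f)-(k-\ell'(f))^+\big)\le\sum_{\ell(f)<k}(\ell'(f)-\ell(f))^+,$$
as required.
\end{proof}

\begin{lemma}
For all $j\ge 0$, we have $(j+1)G_{j+1}\ge(n-8j-4)G_j$.
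\label{growth}
\end{lemma}

\begin{proof}
Let $f\in A_j(\cT)$, and suppose that $e=\ell'(f)-j$ is at least one. For each $x\in X$, let $w(f,x)=\omega(\gamma_{\cT}(f^x,x))$. By (\ref{flip}), if $w(f,x)>0$, then $f^x\in A_{j+1}(\cT)$. Moreover,
$$\ell'(f^x)-(j+1)=e-\big(1-\sgn\gamma_{\cT'}(f,x)\big).$$
By (\ref{flip}), (\ref{weights}), and the first inequality of Proposition~\ref{leaves} applied to each tree,
$$\sum_{x\in X}w(f,x)\ge n-4j\qquad\mbox{and}\qquad\sum_{x\in X}\big(1-\sgn\gamma_{\cT'}(f,x)\big)\le 4(j+e).$$
As $0\le w(f,x)\le 1$, it follows that
$$\sum_{x\in X}w(f,x)\big(\ell'(f^x)-j-1\big)^+\ge(n-4j)e-4(j+e)\ge(n-8j-4)e.$$
Sum this inequality over all such $f$. By the second inequality of Proposition~\ref{leaves}, each $g\in A_{j+1}(\cT)$ appears as $f^x$ on the left with total weight at most $j+1$. The lemma follows.
\end{proof}

Let $\rho>1$ and $\eta\ge 0$. We say that a phylogenetic $X$-tree $\cT$ is {\em $(\rho,\eta)$-expanding up to $d$} if
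$$\rho|S|\le|\partial_{\cT}S|+\eta$$
for all $b\le d$ and all $S\subseteq A_b(\cT)$. The next lemma is the central step of the proof.

\begin{lemma}
Let $k$ and $h$ be positive integers with $k+h\le n$. Suppose that $\cT$ and $\cT'$ are both $(\rho,\eta)$-expanding up to $k+h$, where $\rho(1-4/h)\ge 1$ and $\rho^{h-1}\ge k$. Then
$$G_k-L_k\ge(1-1/\rho)F_k-4n^2\eta.$$
\label{central}
\end{lemma}

\begin{proof}
We bound $L_k$ and $G_k$ separately, using the two expressions for $F_k$ in (\ref{flow}).

\begin{sublemma}
$L_k\le F_k/\rho+2n^2\eta$.
\label{down}
\end{sublemma}

\begin{proof}
For $m\ge 1$, let
$$\alpha_m=\#[\ell=k,\ \ell'\le k-m]\qquad\mbox{and}\qquad\beta_m=\#[\ell=k+m,\ \ell'\le k].$$
Then $L_k=\alpha_1+\cdots+\alpha_k$ and $F_k=\sum_{m\ge 1}\beta_m$. A flip increases $\ell'$ by at most one and so, for $0\le i<m\le h$, the expansion of $\cT$ gives
$$\rho\,\#[\ell=k+i,\ \ell'\le k-m+i]\le\#[\ell=k+i+1,\ \ell'\le k-m+i+1]+\eta.$$
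Hence $\alpha_m\le\rho^{-m}\beta_m+m\eta$ for all $m\le h$. Since $\alpha_m$ is non-increasing in $m$ and $k\rho^{-h}\le 1/\rho$,
$$L_k\le\sum_{m=1}^{h-1}\alpha_m+k\alpha_h\le\frac1\rho\sum_{m=1}^{h}\beta_m+(h^2+kh)\eta.$$
This proves (\ref{down}).
\end{proof}

\begin{sublemma}
$G_k\ge F_k-2n^2\eta$.
\label{up}
\end{sublemma}

\begin{proof}
For $j\ge 1$, let
$$M_j=\#[\ell<k,\ \ell'=k+j]\qquad\mbox{and}\qquad V_j=\#[\ell\le k,\ \ell'=k+j].$$
Then $F_k=\sum_jV_j$ and $G_k=\sum_jj(V_j-M_j)$. A flip increases $\ell$ by at most one and so, for $1\le j\le h$, the expansion of $\cT'$ gives
\begin{equation}
\rho M_j\le V_{j+1}+\eta.
\label{second}
\end{equation}
Similarly, a flip decreases $\ell'$ by at most one. Apply the expansion of $\cT$ to the set of characters with $\ell=b$ and $\ell'>k+j$, and sum over $0\le b<k$. For all $j\ge 1$, this gives
\begin{equation}
\rho\sum_{i>j}M_i\le\sum_{i\ge j}V_i+k\eta.
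\label{first}
\end{equation}

We combine these inequalities, passing gradually from (\ref{second}) to (\ref{first}) as $j$ increases. For $j\ge 0$, let
$$\varphi_j=(j-1)\min\{j/h,1\}.$$
Then $\varphi_0=\varphi_1=0$, the sequence is non-decreasing, and $0\le j-\varphi_{j+1}\le j$, with $j-\varphi_{j+1}=0$ for $j\ge h-1$. For $j\ge 1$, the difference $\varphi_{j+1}-\varphi_{j-1}$ equals $(4j-2)/h$, $3-2/h$, or $2$ according to whether $j<h$, $j=h$, or $j>h$. In each case, it is at most $4j/h$.

Multiply (\ref{second}) by $j-\varphi_{j+1}$ for $1\le j\le h$, multiply (\ref{first}) by $\varphi_j-\varphi_{j-1}$ for $1\le j\le n$, and add all of the resulting inequalities. We obtain
$$\rho\sum_{j\ge 1}(j-\varphi_{j+1}+\varphi_{j-1})M_j\le\sum_{j\ge 1}(j-1)V_j+2n^2\eta.$$
The coefficient of $M_j$ is at least $\rho(1-4/h)j\ge j$. Thus $\sum_jjM_j\le\sum_j(j-1)V_j+2n^2\eta$, which rearranges to (\ref{up}).
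\end{proof}

Together, (\ref{down}) and (\ref{up}) establish the lemma.
\end{proof}

\begin{lemma}
Let $10\le k\le n/3$, and suppose that $\cT'$ is $(\rho,\eta)$-expanding up to $k$. Then $F_k\ge 10^{-8}a_{k-2}-\eta$.
\label{large}
\end{lemma}

\begin{proof}
Let $0\le j<k$, and consider the $F_j$ characters with $\ell\le j<\ell'$. Those with $\ell'\ge j+2$ satisfy $\ell\le j+1<\ell'$. If $S$ is the set of those with $\ell'=j+1$, then the members of $\partial_{\cT'}S$ also satisfy $\ell\le j+1<\ell'$, and so $|S|\le F_{j+1}+\eta$. Hence $F_j+\eta\le 2(F_{j+1}+\eta)$, and therefore $F_{k-i}\le 2^i(F_k+\eta)$ for $0\le i\le k$.

By Proposition~\ref{disagree} with $b=k-2$, at least $a_{k-2}/5000$ characters satisfy $\ell\neq\ell'$ and $k-9\le\ell'\le k$. Each of them satisfies $\ell\le j<\ell'$ or $\ell'\le j<\ell$ for some $j$ with $k-10\le j\le k$. Thus, by (\ref{flow}),
$$\frac{a_{k-2}}{5000}\le 2\sum_{i=0}^{10}F_{k-i}\le 2^{12}(F_k+\eta),$$
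and the lemma follows.
\end{proof}

\section{The Threshold}
\label{threshold}

We now prove the three theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cT'$ be a phylogenetic $X$-tree distinct from $\cT$. We need to show that $G_k>L_k$.

Suppose that (ii) holds. For $1\le j<k$, we have $n\ge 10j+6$, and so $G_{j+1}\ge 2G_j$ by Lemma~\ref{growth}. Since $G_0=0$ and $G_1>0$, it follows that $G_k>G_0+\cdots+G_{k-1}$. By Lemma~\ref{loss}, $G_k>L_k$.

Now suppose that (i) holds, and let $g=n/3-k$, so that $g\ge C\sqrt{n\log n}$. As $k\ge 1$, we have $n\ge 9C^2$. Thus, by taking $C$ large, we may assume that $n$ and $g$ exceed any given constant. By the previous paragraph, we may also assume that $k>n/10$.

We begin with some estimates obtained from (\ref{ratio}). If $n/20\le b\le n/3$, then $R_b\le 2(n-2b)/(b+1)\le 36$. In this range, each of the six linear terms in (\ref{ratio}) is at least $n/20$ and changes by a bounded amount when $b$ increases by one. Hence there is an absolute constant $C_2$ such that
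\begin{equation}
\log R_b-\log R_{b+1}\le C_2/n
\label{slow}
\end{equation}
for all such $b$. Let $R=R_k$. Taking the three factors of (\ref{ratio}) in turn,
$$R\ge\left(1+\frac{6g}{n}\right)\left(1+\frac{3g-1}{n}\right)\left(1-\frac3n\right)\ge 1+\frac{6g}{n}.$$
Since $6g/n\le 2$, this gives $\log R\ge 3g/n$. Set
$$\rho=\sqrt R,\qquad h=\left\lceil\frac{4\log n}{\log R}\right\rceil,\qquad\eta=\frac{a_k}{n^4}.$$
Then $1<\rho\le 6$ and $n^4\le R^h\le 36n^4$. Furthermore, $h\le 2(n\log n)/g\le 2g/C^2$, and so $k+h\le n/3$.

We claim that every phylogenetic $X$-tree is $(\rho,\eta)$-expanding up to $k+h$. By (\ref{slow}), if $C$ is large enough, then
$$\log R_{k+h}\ge\log R-\frac{2C_2g}{C^2n}\ge\frac34\log R.$$
Let $C_1$ be the constant in Proposition~\ref{expand}, and take $C\ge 4C_1/3$. For all $b\le k+h$, we then have
$$R_b\ge R^{3/4}\ge\rho\left(1+\frac14\log R\right)\ge\rho+\frac{3g}{4n}\ge\rho+C_1\sqrt{(\log n)/n}.$$
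In particular, $a_b$ is increasing in this range, and $a_b\le a_{k+h}\le R^ha_k\le 36n^4a_k$. If $n/20\le b\le k+h$, then Proposition~\ref{expand} gives the required inequality with error term $\rho a_b/n^{10}\le 216a_k/n^6\le\eta$. Now let $b<n/20$. By (\ref{ratio}), $R_j\ge 2$ for all $j\le n/10$, and so $\rho a_b\le 6\cdot 2^{1-n/20}a_k\le\eta$. In this case, the required inequality is trivial. This proves the claim.

The remaining hypotheses of Lemma~\ref{central} also hold. Indeed, $\rho^{h-1}\ge n^2/6\ge k$, and
$$1-\frac1\rho\ge\frac{\log\rho}{6}\ge\frac{\log n}{3h}\ge\frac4h,$$
which is equivalent to $\rho(1-4/h)\ge 1$. Finally, $a_{k-2}\ge a_k/36^2$, and so Lemma~\ref{large} gives $F_k\ge 10^{-12}a_k$. Therefore, by Lemma~\ref{central},
$$G_k-L_k\ge\frac4hF_k-4n^2\eta\ge 4a_k\left(\frac{10^{-12}}{n}-\frac1{n^2}\right)>0.$$
Thus $\cT$ is the unique maximum parsimony tree for $A_k(\cT)$. The last assertion of the theorem follows because $n/4\le n/3-C\sqrt{n\log n}$ for all sufficiently large $n$.
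\end{proof}

The next proof uses the method of~\cite{fis24} for comparing a tree with one of its neighbours, applied next to a cherry.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The hypothesis on $k$ implies that $n\ge 5$, $k\ge 2$, and $2k+1\le n\le 3k-1$. As in the proof of Lemma~\ref{switches}, $\cT$ has a branch with three or four leaves. Thus it has an interior edge with two leaves $B_1$ and $B_2$ attached at one end, and branches $B_3$ and $B_4$ attached at the other, where $B_3$ is a leaf or a cherry. The number $m$ of leaves of $B_4$ is $n-3$ or $n-4$, and so $2k-3\le m\le 3k-4$. Let $\cT'$ be obtained from $\cT$ by interchanging $B_2$ and $B_3$.

If one of the four branches has Fitch set $\{0,1\}$, then $\ell=\ell'$ by Lemma~\ref{reduce}(ii). Otherwise, replace each branch with a leaf, using Lemma~\ref{reduce}(i). The two resulting four-leaf trees have scores $1$ and $2$, respectively, for the patterns $0011$ and $1100$. They have scores $2$ and $1$ for the patterns $0101$ and $1010$, and equal scores for all other patterns. On each of $B_1$, $B_2$, and $B_3$, a given one-element Fitch set arises from exactly one character, and this character has score zero. Hence
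$$G_k=2u(m,k-1)\qquad\mbox{and}\qquad L_k=2u(m,k-2).$$
Since $m\ge 2k-3$, we have $L_k>0$. If $G_k>0$, then
$$\frac{G_k}{L_k}=\frac{m-2k+3}{k-1}\cdot\frac{2(m-2k+2)}{m-k+1}.$$
As $m\le 3k-4$, the first factor is at most one and the second is less than one. Thus $G_k<L_k$ in either case, and $A_k(\cT)$ has a smaller total score on $\cT'$ than on $\cT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upto}]
Let $\cT'$ be a phylogenetic $X$-tree distinct from $\cT$. By Lemma~\ref{count}(ii), $\sum_{\ell(f)\le k}\ell(f)=\sum_{\ell'(f)\le k}\ell'(f)$. Hence, by (\ref{flow}),
$$\sum_{\ell(f)\le k}(\ell'(f)-\ell(f))=\sum_{\ell(f)\le k<\ell'(f)}\ell'(f)-\sum_{\ell'(f)\le k<\ell(f)}\ell'(f)\ge(k+1)F_k-kF_k,$$
and it suffices to show that $F_k>0$. We know that $F_1>0$. Suppose that $1\le j<k$ and $\ell(f)\le j<\ell'(f)$. If $\ell'(f)\ge j+2$, then $f$ shows that $F_{j+1}>0$. Otherwise, $\ell'(f)=j+1<n/4$ and so, by Proposition~\ref{leaves}, some leaf $x$ satisfies $\kappa(\gamma_{\cT'}(f,x))<1$. By (\ref{flip}), $\ell'(f^x)=j+2$, while $\ell(f^x)\le j+1$, and again $F_{j+1}>0$. By induction, $F_k>0$, which completes the proof.
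\end{proof}

\end{document}
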